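\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alem}{Lemma}[section]
\newenvironment{pf}[1]{\par\medskip\noindent{\bf Proof}#1. }%
{\hfill$\square$\par\medskip}

\title{Equality of bulk and edge Hall conductance\\
from the factorization of an exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elbau and Graf that the bulk and edge
Hall conductances of a gapped lattice Hamiltonian agree. The hypotheses are
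theirs, including unbounded potentials and general boundary conditions. Let
$g(H)$ be the smoothed Fermi projection of the half-plane and $\pi\phi$ the
polar angle. Up to a compact error, $\exp(2\pi\ii\,g(H)\phi)$ is the product of
two Fredholm operators, whose indices are $2\pi\sigma_B$ and $-2\pi\sigma_E$.
Since an exponential is invertible, these add up to zero.
\end{abstract}

\section*{The setting and the theorem}

The Hall conductance of a two-dimensional insulator can be read off from the
Fermi projection of the infinite system, or from the current along the boundary
of a half-plane. Elbau and Graf \cite{EG} showed that the two numbers coincide
for any short-range lattice Hamiltonian with a spectral gap. This note derives
their theorem from an elementary identity for the exponential function.

Let $H_B$ be a Hamiltonian on $\ell^2(\Z^2)$ and $H$ a restriction of it to
$\ell^2(\Z\times\N)$, $\N=\{0,1,\dots\}$. The precise conditions on the pair
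are (\ref{eq:short}, \ref{eq:edge}) below. The Fermi energy $\mu$ lies in an
open interval $\Delta$ with
\begin{equation}
\Delta\cap\sigma(H_B)=\varnothing\;,
\label{eq:gap}
\end{equation}
and $P_B$ is the spectral projection of $H_B$ for $(-\infty,\mu]$. A
{\it switch function} is a smooth real function on $\mathbb R$ which equals $1$
near $-\infty$ and $0$ near $+\infty$. Sites are written $r=(x,y)$, and
functions of $r$ act by multiplication. We set $U(r)=\e^{\ii\arg r}$, where
$\arg r\in(-\pi,\pi]$ and $\arg 0=0$.

\begin{thm}[Elbau and Graf]\label{thm}
Assume (\ref{eq:gap}, \ref{eq:short}, \ref{eq:edge}), and let $g,\chi$ be
switch functions with $\supp g'\subset\Delta$. Then the {\bf bulk} and
{\bf edge Hall conductances}
\begin{equation}
\sigma_B=\frac1{2\pi}\Ind(UP_BU^*,P_B)\;,\qquad
\sigma_E=-\tr\bigl(g'(H)\,\ii[H,\chi(x)]\bigr)
\label{eq:sigma}
\end{equation}
are well defined, and
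\[
\sigma_B=\sigma_E\;.
\]
Hence $\sigma_E$ depends neither on $g$ nor on $\chi$.
\end{thm}

\noindent
{\bf Remarks.} 1) For orthogonal projections with compact difference,
$\Ind(Q,P)=\dim\ker(Q-P-1)-\dim\ker(Q-P+1)$, see \cite{ASSa,ASSb}. The Fredholm
index is denoted by $\ind T=\dim\ker T-\dim\ker T^*$.

2) The phase assigned to $U(0)$ is immaterial, by Lemma~\ref{lm:pair}.

3) The Hamiltonians may be unbounded above and below, and the switch functions
need not be monotone or take values in $[0,1]$.

\medskip
The equality was obtained for covariant models by $K$-theory in \cite{SKR,KRS},
and several analytic proofs have followed. In \cite{EG} a regularized trace is
evaluated in two scaling limits. In \cite{EGS}, which also covers a mobility
gap, $\sigma_E$ is transformed into the Kubo formula, whose equality with the
index is a further theorem \cite{ASSa}. De Nittis and Schulz-Baldes \cite{DS},
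following an idea of Macris, identify both sides with a spectral flow for a
class of bounded Hamiltonians. Closest to the present argument are the Fredholm
proofs of Fonseca et al.\ \cite{FSSWY} and of Bols, Schenker and Shapiro
\cite{BSS}. They pass through a third index, due to Kitaev \cite{Ki}, which is
deformed into the edge index. Its equality with the bulk index is a separate
step, done by way of the Kubo formula in \cite{FSSWY} and by homotopies
involving a second flux tube in \cite{BSS}. For recent extensions of the
Fredholm and $K$-theoretic methods to curved boundaries see \cite{DSZ,MS}.

Here the bulk and edge Fredholm operators are simply multiplied together
(Lemma~\ref{lm:product}). We have not found this step in the literature. It
removes the intermediate quantity (regularized trace, Kubo formula, spectral
flow or Kitaev index) from the proof. As it takes place modulo compact
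operators, the analysis shrinks as well: no matrix element of a resolvent or of
$g(H)$ is estimated. The other ideas are borrowed. That the gauge
transformation can be concentrated in the sample, where it has a single-valued
logarithm reducing to a switch function on the edge, is from \cite{EG}. That
$\sigma_E$ is an index attached to the unitary $\e^{2\pi\ii g(H)}$ is from
\cite{SKR,KRS}. Both are proved below in the form needed, and only textbook
operator theory is taken for granted.

\medskip
It remains to state the hypotheses, which are those of \cite{EG}. The operators
$H$ and $H_B$ are self-adjoint, their domains contain the finitely supported
vectors, and for some $\mu_0>0$ the matrix elements of each satisfy
\begin{equation}
\sup_r\sum_{r'}|H(r,r')|\bigl(\e^{\mu_0|r-r'|}-1\bigr)<\infty\;.
\label{eq:short}
\end{equation}
With $J:\ell^2(\Z\times\N)\to\ell^2(\Z^2)$ the inclusion, the boundary
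condition is encoded in $E=JH-H_BJ$, of which we require
\begin{equation}
\sum_{r'}|E(r,r')|\le C\e^{-\mu_0|y|}\;,\qquad(r\in\Z^2)\;.
\label{eq:edge}
\end{equation}

We write $S\sim T$ if $S-T$ is compact. The constant $C$ may change from line
to line.

\section*{Idea and plan of the proof}

Consider the normalized angle and its boundary values,
\[
\phi(r)=\frac{|\arg r|}{\pi}\;,\qquad
\Lambda(x)=\phi(x,0)=\begin{cases}1\;,&(x<0)\;,\\0\;,&(x\ge0)\;.\end{cases}
\]
Far from the origin $\phi$ varies slowly, so one may think of $g(H)$ and $\phi$
as having simultaneous values $a$ and $b$. Deep inside the sample $a$ is $0$ or
$1$, because of the gap. Near the edge $b$ is $0$ or $1$. Now, whenever one of
two numbers $a,b$ is $0$ or $1$,
\begin{equation}
\bigl(1+a(\e^{2\pi\ii b}-1)\bigr)\bigl(1+b(\e^{2\pi\ii a}-1)\bigr)
=\e^{2\pi\ii ab}\;.
\label{eq:scalar}
\end{equation}
Indeed, both sides equal $1$ for $a=0$ and $\e^{2\pi\ii b}$ for $a=1$, and both
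are symmetric in $a,b$. The first factor will turn out to describe the bulk,
and the second the edge.

To pass from numbers to operators, let
\[
T(A,B)=1+A\,(\e^{2\pi\ii B}-1)\;.
\]

\begin{lem}\label{lm:product}
Let $A,B$ be bounded self-adjoint operators with
\begin{equation}
[A,B]\sim0\;,\qquad(A-A^2)(B-B^2)\sim0\;.
\label{eq:AB}
\end{equation}
Then $T(A,B)$ and $T(B,A)$ are Fredholm, and $\ind T(A,B)+\ind T(B,A)=0$.
\end{lem}

The next three lemmas apply this on $\ell^2(\Z\times\N)$, under the hypotheses
of the theorem.

\begin{lem}\label{lm:apply}
The conditions (\ref{eq:AB}) hold for $A=g(H)$, $B=\phi$.
\end{lem}

\begin{lem}\label{lm:bulk}
$UP_BU^*-P_B$ is compact, and $\ind T(g(H),\phi)=2\pi\sigma_B$.
\end{lem}

\begin{lem}\label{lm:edge}
$g'(H)[H,\chi]$ is trace class, and $\ind T(\phi,g(H))=-2\pi\sigma_E$.
\end{lem}

\begin{pf}{ of Theorem~\ref{thm}}
Lemmas~\ref{lm:product}--\ref{lm:edge} give $2\pi\sigma_B-2\pi\sigma_E=0$.
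\end{pf}

\section*{The proofs in detail}

\begin{pf}{ of Lemma~\ref{lm:product}}
The images of $A$ and $B$ in the Calkin algebra (bounded modulo compact
operators) generate a commutative unital $C^*$-algebra. In its Gelfand
representation they are real functions $a,b$ with $(a-a^2)(b-b^2)=0$. So
(\ref{eq:scalar}) holds at every point, which means
\[
T(A,B)\,T(B,A)\sim\e^{2\pi\ii AB}\sim T(B,A)\,T(A,B)\;.
\]
The operator in the middle is invertible. Thus both factors are Fredholm, by
Atkinson's theorem, and their indices add up to $0$.
\end{pf}

We turn to the lattice, where three standard facts will be used; they are
stated and proved in the Appendix. Put $\nu=\mu_0/2$. By (\ref{eq:short}),
\begin{equation}
|H(r,r')|\;,\ |H_B(r,r')|\le C\e^{-2\nu|r-r'|}\;,\qquad(r\ne r')\;.
\label{eq:Hker}
\end{equation}
The off-diagonal elements of $E$ inherit this bound. Its geometric mean with
(\ref{eq:edge}), or (\ref{eq:edge}) alone if $r=r'$, gives
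\begin{equation}
|E(r,r')|\le C\e^{-\nu|y|}\,\e^{-\nu|r-r'|}\;.
\label{eq:Eker}
\end{equation}
These bounds also settle all questions of domain. By Lemma~\ref{lm:kernel},
each Hamiltonian is a real multiplication operator plus a bounded operator, and
$E$ is bounded. So the finitely supported vectors form a core, bounded
multiplication operators preserve the domains, and $J$ maps the domain of $H$
into that of $H_B$.

Along with $\phi$ we need the unitaries
\[
U_s=U\e^{\ii\pi s\phi}\;,\qquad(0\le s\le1)\;.
\]
They join $U_0=U$ to $U_1$, which equals $\e^{2\pi\ii\phi}$ for $y\ge0$ and $1$
for $y\le0$. Both $u=\phi$ and $u=U_s$ are Lipschitz functions of the direction
$r/|r|$, whence
\begin{equation}
|u(r)-u(r')|\le C\,\frac{|r-r'|}{1+|r|}
\label{eq:slow}
\end{equation}
for all sites $r,r'$. Thus $[H,u]$ and $[H_B,u]$ are compact by
(\ref{eq:Hker}) and Lemma~\ref{lm:kernel}. Since $P_B=g(H_B)$,
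Lemma~\ref{lm:duhamel}(i) yields
\begin{equation}
[g(H),u]\sim0\;,\qquad[P_B,u]\sim0\;.
\label{eq:comm}
\end{equation}
The choice $r'=(x,0)$ in (\ref{eq:slow}) gives moreover
\begin{equation}
|\phi(r)-\Lambda(x)|+|U_1(r)-1|\le C\,\frac{|y|}{1+|r|}\;.
\label{eq:near}
\end{equation}

Fix a compact interval $I$ with $\supp g'\subset I\subset\Delta$, and let
$\Pi=1_I(H)$. Outside of $I$ the function $g$ takes only the values $0$ and
$1$. The following lemma expresses that the states in $\ran\Pi$ are bound to
the edge. Its proof uses an exponential weight, in the manner of \cite{CT}.

\begin{lem}\label{lm:loc}
$\Pi(\phi-\Lambda)$ is compact, and $\Pi(\chi-\Lambda)$, $\Pi[H,\chi]$,
$\Pi[H,\Lambda]$ are trace class.
\end{lem}

\begin{pf}{}
Shift the energy so that $I=[-\rho,\rho]$; then
$d=\dist(0,\sigma(H_B))>\rho$. Let $w=\e^{\kappa\min(|y|,n)}$ with
$0<\kappa\le\nu/2$ and $n\in\N$. We have
$|w(r)/w(r')-1|\le\kappa|r-r'|\e^{\kappa|r-r'|}$. Hence
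(\ref{eq:Hker}, \ref{eq:Eker}) and Lemma~\ref{lm:kernel} give
\[
\|wH_Bw^{-1}-H_B\|\le C\kappa\;,\qquad\|wE\|\le C\;,
\]
with $C$ independent of $\kappa$ and $n$. The bounded operator $Z=wJ\Pi$
satisfies
\[
(wH_Bw^{-1})Z=w(JH-E)\Pi=Z\,H\Pi-wE\Pi\;.
\]
As $\|H_BZ\|\ge d\|Z\|$ and $\|H\Pi\|\le\rho$, it follows that
\[
(d-C\kappa)\|Z\|\le\rho\|Z\|+C\;.
\]
Fix $\kappa$ with $C\kappa<d-\rho$ and let $n\to\infty$. By monotone
convergence $\e^{\kappa y}\Pi$ is bounded, and so
$\Pi=(\e^{\kappa y}\Pi)^*\e^{-\kappa y}$.

It is therefore enough to prove the lemma with $\e^{-\kappa y}$ in place of
$\Pi$. On the half-plane, the function $\e^{-\kappa y}(\phi-\Lambda)$ vanishes
at infinity by (\ref{eq:near}), and $\e^{-\kappa y}(\chi-\Lambda)$ is summable.
Next, there is $R$ such that $\chi(x)=\chi(x')$ whenever $|x|>R+|x-x'|$. Thus
$|\chi(x)-\chi(x')|\le C\e^{\nu(|x-x'|-|x|)}$, and
\[
\bigl|(\e^{-\kappa y}[H,\chi])(r,r')\bigr|
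\le C\e^{-\kappa y-\nu|x|}\,\e^{-\nu|r-r'|}\;.
\]
This operator is trace class by Lemma~\ref{lm:kernel}. The same argument
applies to $\Lambda$.
\end{pf}

\begin{pf}{ of Lemma~\ref{lm:apply}}
The first condition is contained in (\ref{eq:comm}). For the second, use
$A-A^2=(A-A^2)\Pi$ and $\Lambda^2=\Lambda$ to write
\[
(A-A^2)(\phi-\phi^2)=(A-A^2)\,\Pi(\phi-\Lambda)\,(1-\phi-\Lambda)\;.
\]
This is compact by Lemma~\ref{lm:loc}.
\end{pf}

\begin{pf}{ of Lemma~\ref{lm:bulk}}
By (\ref{eq:comm}), $UP_BU^*-P_B$ is compact. By (\ref{eq:comm}) and
Lemma~\ref{lm:pair}, the norm continuous path $1+P_B(U_s-1)$ consists of
Fredholm operators, and their common index is $2\pi\sigma_B$. Let
\[
X=(U_1-1)J=J(\e^{2\pi\ii\phi}-1)\;,
\]
so that $U_1-1=XJ^*$. Then
\[
H_BX-XH=[H_B,U_1]J-(U_1-1)E\;.
\]
The first term was seen to be compact, and so is the second by
(\ref{eq:Eker}, \ref{eq:near}) and Lemma~\ref{lm:kernel}.
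Lemma~\ref{lm:duhamel}(i) now gives $P_BX\sim Xg(H)$. Together with
(\ref{eq:comm}) this shows
\[
1+P_B(U_1-1)\sim1+Xg(H)J^*\sim1+Jg(H)(\e^{2\pi\ii\phi}-1)J^*\;.
\]
The last operator is the direct sum of $T(g(H),\phi)$ on $y\ge0$ and the
identity on $y<0$.
\end{pf}

\begin{pf}{ of Lemma~\ref{lm:edge}}
Since $g'(H)=g'(H)\Pi$, the first claim follows from Lemma~\ref{lm:loc}. By the
same lemma $Y=\Pi(\chi-\Lambda)\Pi$ is trace class, and by cyclicity
\[
\tr\bigl(g'(H)[H,\chi-\Lambda]\bigr)=\tr\bigl(g'(H)[H\Pi,Y]\bigr)=0\;,
\]
because $H\Pi$ is bounded and commutes with $g'(H)$. So we may replace $\chi$
by $\Lambda$ in (\ref{eq:sigma}).

Let $W=\e^{2\pi\ii g(H)}$ and $D=W\Lambda W^*-\Lambda=-W[W^*,\Lambda]$. We
apply Lemma~\ref{lm:duhamel}(ii) with $X=\Lambda$, $f=\e^{-2\pi\ii g}$ and
$G=-1_I\,\e^{2\pi\ii g}$, as Lemma~\ref{lm:loc} permits. Since
$f'G=2\pi\ii g'$, we find that $\Pi D$ is trace class and
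\[
\tr(\Pi D)=2\pi\tr\bigl(g'(H)\,\ii[H,\Lambda]\bigr)=-2\pi\sigma_E\;.
\]
On $\ran(1-\Pi)$ we have $W=1$, so $(1-\Pi)D(1-\Pi)=0$ and
\[
D=\Pi D+(1-\Pi)D\Pi\;.
\]
The last term is trace class because $D\Pi=(\Pi D)^*$, and its trace vanishes
by cyclicity. Hence $D$ is trace class with $\tr D=-2\pi\sigma_E$.

Finally, $W-1=\Pi(W-1)$ and $\phi\Pi\sim\Lambda\Pi$ imply
\[
T(\phi,g(H))=1+\phi(W-1)\sim1+\Lambda(W-1)\;.
\]
By Lemma~\ref{lm:pair}, the operator on the right has index $\tr D$.
\end{pf}

\appendix
\numberwithin{equation}{section}
\section{Appendix}

The first lemma below is an elementary kernel bound, the second is a familiar
consequence of Duhamel's formula, and the third, with its proof, is due to
Avron, Seiler and Simon \cite{ASSb}.

\begin{alem}\label{lm:kernel}
Let $|K(r,r')|\le m(r)\e^{-\nu|r-r'|}$, where $r,r'$ range over subsets of
$\Z^2$ and $\nu>0$. Then $\|K\|\le C_\nu\sup m$. If $m$ vanishes at infinity,
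$K$ is compact. If $m$ is summable, $K$ is trace class.
\end{alem}

\begin{pf}{}
Extend $K$ and $m$ by zero, and write $K=\sum_{v\in\Z^2}M_vS_v$, where $S_v$ is
the shift by $v$ and $M_v$ is multiplication by $K(r,r-v)$. Then
$\|M_v\|\le\e^{-\nu|v|}\sup m$, the trace norm of $M_v$ is at most
$\e^{-\nu|v|}\sum_rm(r)$, and $M_v$ is compact if $m$ vanishes at infinity. Now
sum over $v$.
\end{pf}

\begin{alem}\label{lm:duhamel}
Let $H_1,H_2$ be self-adjoint, possibly on different Hilbert spaces. Let $X$ be
a bounded operator mapping the domain of $H_2$ into that of $H_1$, such that
$K=H_1X-XH_2$ is bounded. Let $f:\mathbb R\to\mathbb C$ have
$f'\in C_0^\infty$.

i) If $K$ is compact, so is $f(H_1)X-Xf(H_2)$.

ii) If $H_1=H_2=H$ and $G(H)K$ is trace class for a bounded Borel function $G$,
then so is $G(H)[f(H),X]$, and
\[
\tr\bigl(G(H)[f(H),X]\bigr)=\tr\bigl(f'(H)G(H)K\bigr)\;.
\]
\end{alem}

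\begin{pf}{}
Write $f'(\lambda)=\int h(t)\e^{\ii t\lambda}dt$ with $h$ a Schwartz function,
so that $f(\lambda)=f(0)+\int h(t)(\ii t)^{-1}(\e^{\ii t\lambda}-1)\,dt$. On
the domain of $H_2$,
\begin{align}
f(H_1)X-Xf(H_2)
&=\int dt\,h(t)\,\frac{\e^{\ii tH_1}X-X\e^{\ii tH_2}}{\ii t}\nonumber\\
&=\int dt\,h(t)\int_0^1ds\;\e^{\ii stH_1}K\,\e^{\ii(1-s)tH_2}\;,
\label{eq:duhamel}
\end{align}
as one sees by differentiating $\e^{\ii stH_1}X\e^{\ii(1-s)tH_2}$ in $s$. If
$K$ is compact, the last integrand is compact, bounded and norm continuous in
$(s,t)$, which proves (i). For (ii), multiply (\ref{eq:duhamel}) by $G(H)$ from
the left. This replaces $K$ by $G(H)K$, and the integral then converges in
trace norm. By cyclicity its trace is
$\int h(t)\tr(\e^{\ii tH}G(H)K)\,dt=\tr(f'(H)G(H)K)$.
\end{pf}

\begin{alem}\label{lm:pair}
Let $P$ be an orthogonal projection and $V$ a unitary with $[P,V]\sim0$. Then
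$1+P(V-1)$ is Fredholm, with index $\Ind(VPV^*,P)$. If $VPV^*-P$ is trace
class, this index equals $\tr(VPV^*-P)$.
\end{alem}

\begin{pf}{}
Let $Q=VPV^*$ and $D=Q-P$. We have $1+P(V-1)\sim(1-P)+PVP$, and $(1-P)+PV^*P$
is an inverse modulo compact operators. Since $V$ maps $\ran P$ onto $\ran Q$,
the index is that of $P:\ran Q\to\ran P$. The kernel of this map is
$\ran Q\cap\ker P=\ker(D-1)$, and that of its adjoint is
$\ran P\cap\ker Q=\ker(D+1)$. This proves the first claim.

The operator $S=1-P-Q$ satisfies $SD=-DS$ and $S^2=1-D^2$. For $0<\lambda<1$ it
therefore maps $\ker(D-\lambda)$ bijectively onto $\ker(D+\lambda)$. As
$\|D\|\le1$, only the eigenvalues $\pm1$ contribute to $\tr D$.
\end{pf}

\end{document}
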